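# The Goodwillie tower in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodwillie calculus approximates a functor $F$ by a tower of polynomial functors $P_nF$. The classical construction takes homotopy limits over cubes of unbounded dimension, and so uses all the higher coherences of $F$. In this article we construct the tower in ordinary homotopy type theory, uniformly in $n$, from univalence and pushouts. The input is a type constructor with an action on maps, subject to no laws. In place of cubes we use the fat wedges of an explicit sequence of finite complexes, which carry bundles of countable sets. We prove that this construction computes Goodwillie's tower for every reduced functor in every Grothendieck $\infty$-topos. For unreduced functors, a composition law is the only further input needed.

The same method shows that every reduced finitary polynomial functor on spaces, with countable values on finite complexes, is an instance of one closed term at a parameter made of groupoids. Such a functor is moreover determined by its action on objects, maps and composites. By contrast, no fixed finite amount of coherence determines all of Goodwillie's auxiliary functors $T_nF$, so the classical construction itself cannot be carried out from such data.

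## 1. Introduction

A construction made in homotopy type theory [24] can be interpreted in every Grothendieck $\infty$-topos [16, 23]. It is therefore natural to ask how much of classical homotopy theory can be written in this language. Buchholtz and Rijke [8] constructed the real projective spaces, identified them with the join powers of a point, and proposed the join construction [22] as a route to further classical objects. Recent additions include a delooping of $\mathbb S^3$ by Yang [25] and an H-space structure on $\mathbb S^7$ reported by Hart [12].

These results concern individual homotopy types. Constructions on *functors* meet a further obstacle: a functor between $\infty$-categories carries infinitely many coherences, and no way of expressing them in the theory of [24] is known. Aberlé [2] has recently defined infinitely coherent structures using Lord's parametricity axiom, and reports related constructions by Buchholtz. That axiom refutes excluded middle, so it fails in spaces. Here we add no axiom, and we construct the Goodwillie tower.

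Recall that a functor is *$n$-excisive* if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes. It is *polynomial* if it is $n$-excisive for some $n$, and *reduced* if it preserves the terminal object. Goodwillie [11] constructs the universal $n$-excisive approximation of $F$ by
$$T_nF(X)=\lim_{\emptyset\ne U\subseteq\{0,\dots,n\}}F(X*U),\qquad P_nF=\operatorname*{colim}_k T_n^kF .$$
The iterate $T_n^kF$ is a limit over a poset of dimension $nk$, so even for fixed $n$ the formula asks for unbounded coherence.

We instead start from a **prefunctor**: a map $F:\mathcal U\to\mathcal U$ together with
$$F_1:\prod_{X,Y:\mathcal U}(X\to Y)\to F(X)\to F(Y).$$
No equations are imposed. We build finite complexes $E_{n,d}$ carrying families of countable sets $N$, and we define
$$\mathsf P_nF(X):\equiv\lim_d\ \operatorname*{colim}_k\prod_{b_1,\dots,b_k:E_{n,d}}F(X*N_{b_1}*\cdots*N_{b_k}).\tag{1}$$
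Limits over posets have been replaced by dependent products. These need no coherence data, since by univalence every map $\mathcal U\to\mathcal U$ acts coherently on equivalences.

By a *functor on an $\infty$-topos* $\mathcal X$ we mean an indexed one: a family of endofunctors of the small objects of the slices $\mathcal X/\Gamma$, commuting coherently with pullback. The identity, suspension, joins, truncations and mapping types $X\mapsto X^A$ are examples. Each such functor has an underlying prefunctor.

**Theorem A.** *In every Grothendieck $\infty$-topos, and for every reduced functor $F$ on it, the term (1) applied to the underlying prefunctor of $F$ interprets as the Goodwillie tower of $F$ at $X$. A variant of the term, which also takes the composition law of $F$ as input, does the same for all functors.*

There is no finiteness, analyticity or hypercompleteness hypothesis. The comparison holds for functors between quite general $\infty$-categories (Theorem 4.1).

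Our second result concerns the polynomial functors themselves. Write $\mathcal S$ for the $\infty$-category of spaces. A functor $\mathcal S\to\mathcal S$ is *finitary* if it preserves filtered colimits. The **$k$-skeleton** of a functor $\mathcal C\to\mathcal D$ is the map it induces on the truncated semi-simplicial spaces $[j]\mapsto\operatorname{Fun}([j],\mathcal C)^\simeq$, for $j\le k$. Thus the $1$-skeleton is the underlying prefunctor, and the $2$-skeleton adds the composition law.

**Theorem B.**

1. *There is one closed term whose instances, at parameters made of $1$-types, include every reduced finitary polynomial functor $\mathcal S\to\mathcal S$ that takes finite complexes to countable complexes.*
2. *Two reduced finitary polynomial functors $\mathcal S\to\mathcal S$ with equivalent $2$-skeleta are equivalent.*

Both theorems depend on the passage to polynomial approximations.

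**Theorem C.** *For every $k\ge1$ there are reduced functors $F,G:\mathcal S\to\mathcal S$ with equivalent $k$-skeleta such that, for all $n>k$, the space $T_nF(\emptyset)$ is empty and $T_nG(\emptyset)$ is not.*

In particular, no term computes $T_2F$ from the prefunctor of $F$, although (1) computes $P_2F$.

To our knowledge, no definition of the Goodwillie tower in the theory of [24] was previously available, even for the identity functor. The closest work is that of Anel, Biedermann, Finster and Joyal [3, 4], who treat Goodwillie calculus through fiberwise joins in $\infty$-categories of coherent functors. We use their description of $T_n$ as the limit weighted by the $(n+1)$-fold join. Our acyclicity argument combines the mitoses of Baumslag, Dyer and Heller [7] with Mather's infinite repetition trick [19]. Related acyclicity theorems are due to de la Harpe and McDuff [9] and to Palmer and Wu [20]. The idea that large automorphism groups detect polynomial functors is familiar from functor homology [10].

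We now describe the setting. The type theory is that of [8]: intensional type theory with function extensionality and a univalent universe $\mathcal U$ that contains $\mathbb N$ and is closed under pushouts. We write $\omega$ for $\mathbb N$ when it indexes copies of a type. The numbered *definitions* below are made in this type theory. The *theorems and lemmas* concern their interpretation, and are proved in classical mathematics. About the interpretation we use only that the type formers become the corresponding $\infty$-categorical operations.

For an object $X$ of an $\infty$-category and a space $N$, we write $X*N$ for the pushout of $X\leftarrow X\otimes N\to 1\otimes N$. For types and pointed types this is the usual join. We shall need two classical results.

**Lemma 1.1** (Goodwillie [11, §1]; see also [21] and [17, §6.1.1]). *Let $\mathcal C$ have finite colimits and a terminal object. Let $\mathcal D$ have finite limits and sequential colimits, and suppose these commute. Let $F:\mathcal C\to\mathcal D$.*

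1. *The map $F\to P_nF$ is the universal map to an $n$-excisive functor. The operation $P_n$ commutes with finite limits and sequential colimits, and $P_nF(1)\simeq F(1)$.*
2. *For a strongly cocartesian $(n+1)$-cube $\mathbf X$, the map $F(\mathbf X)\to T_nF(\mathbf X)$ factors through a cartesian cube.*

**Lemma 1.2** (Kan–Thurston [14], in the functorial form of Leary [15, Theorem A]). *There is a functor $\mathsf T$ from simplicial sets to $1$-types, with a natural map $\mathsf TK\to K$ whose homotopy fibers are acyclic. It preserves countability.*

Leary's statement is for simplicial complexes and maps that are injective on simplices. To apply it to a simplicial set, forget the degeneracies and subdivide twice.

The paper is organized as follows. In Section 2 we construct the bundles of sets. In Section 3 we define the tower, and in Section 4 we prove Theorem A. Sections 5 and 6 prove Theorems B and C. Section 7 concludes.

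## 2. An acyclic bundle of sets

**Definition 2.1** (cf. [1]). A **container** is a pair $u=(B,N)$ of a *base* $B:\mathcal U$ and a family of *fibers* $N:B\to\mathcal U$. It acts on types by
$$u(Y):\equiv\sum_{b:B}Y^{N_b}.$$
A **map of containers** $(B,N)\to(B',N')$ consists of $f:B\to B'$ and maps $g_b:N'_{f(b)}\to N_b$. It is **cartesian** if each $g_b$ is an equivalence. We write $u\cdot\omega$ for $(B,\lambda b.\,N_b\times\omega)$, so that $(u\cdot\omega)(Y)\simeq u(Y^\omega)$.

A map of containers induces maps $u(Y)\to u'(Y)$.

Fix the bijection $h:\omega+\omega\to\omega$ with $h(\mathsf{inl}\,m)=2m$ and $h(\mathsf{inr}\,m)=2m+1$. Define $r:\omega\to\omega$ by $r(2m)=m$ and $r(2m+1)=r(m)$. Then
$$r\circ h=[\mathrm{id},r].\tag{2}$$

**Definition 2.2.** For a container $u=(B,L)$ we define its **mitosis** $u^+=(B^+,L^+)$, together with a cartesian map $\iota:u\cdot\omega\to u^+$.

*Construction.* Let $B^+$ be the higher inductive type with constructors
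$$\begin{aligned}t&:B\times B\times B\to B^+,\\ \mathsf{cyc}&:\textstyle\prod_{x,y,z}\ t(x,y,z)=t(y,z,x),\\ \mathsf{abs}&:\textstyle\prod_{x,y}\ t(x,x,y)=t(y,x,y).\end{aligned}$$
This is a coequalizer of two maps $B^3+B^2\to B^3$. Put $M_x:\equiv L_x\times\omega$, and let $\mu_x:M_x+M_x\simeq M_x$ be induced by $h$.

We define $L^+$ by univalence. On points, $L^+(t(x,y,z)):\equiv M_x+M_y+M_z$. Along $\mathsf{cyc}$ we permute the summands. Along $\mathsf{abs}$ we use
$$M_x+M_x+M_y\ \xrightarrow{\ \simeq\ }\ M_x+M_y\ \xleftarrow{\ \simeq\ }\ M_y+M_x+M_y .$$
Here the left map applies $\mu_x$ to the first and second summands, and the right map applies $\mu_y$ to the first and third.

The map $\iota$ is given by $x\mapsto t(x,x,x)$ and the equivalence $M_x+M_x+M_x\simeq M_x$ obtained by applying $\mu_x$ twice. ∎

**Definition 2.3.** We define a sequence of containers with pointed bases and pointed cartesian maps
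$$u_0\to u_1\to u_2\to\cdots.$$

*Construction.* Put $c_0:\equiv(\mathbf 1,\mathbf 1)$ and $c_{d+1}:\equiv c_d^+$, and let $u_d:\equiv c_d\cdot\omega$. A fixed bijection $\omega\simeq\omega\times\omega$ gives
$$u_d\simeq c_d\cdot\omega\cdot\omega\xrightarrow{\ \iota\cdot\omega\ }c_{d+1}\cdot\omega\equiv u_{d+1}.$$
The base points are the images of the point of $\mathbf 1$. ∎

The base of each $u_d$ is a finite connected complex, and its fibers are countably infinite sets. For example, the base of $u_1$ is $\mathbb S^1\vee\mathbb S^1$.

**Theorem 2.4.** *For every connected space $Y$, the space $u_\infty(Y)=\operatorname{colim}_d u_d(Y)$ is acyclic.*

For the proof we isolate the property of the constructors that matters. Call a map $t:C^3\to Z$ **absorbing** if there are a map $\rho:C\to C$ and homotopies
$$t(x,y,z)\simeq t(y,z,x),\qquad t(x,\rho x,\rho y)\simeq t(y,\rho x,\rho y).\tag{3}$$
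An absorbing map followed by any map is again absorbing.

**Lemma 2.5.** *For every container $u$ and space $Y$, the map $\iota:(u\cdot\omega)(Y)\to u^+(Y)$ factors through an absorbing map $C^3\to u^+(Y)$, where $C=(u\cdot\omega)(Y)$.*

*Proof.* The pullback of $u^+(Y)\to B^+$ along the constructor $t$ is $C^3$. This gives $t:C^3\to u^+(Y)$, and $\iota$ factors through it. The first homotopy in (3) comes from $\mathsf{cyc}$.

For $f:M_x\to Y$ put $\rho f=f\circ(\mathrm{id}\times r)$. By (2) we have $\rho f\circ\mu_x=[f,\rho f]$. Hence the functions $[f,\rho f,\rho g]$ on $M_x+M_x+M_y$ and $[g,\rho f,\rho g]$ on $M_y+M_x+M_y$ both correspond to $[\rho f,\rho g]$ on $M_x+M_y$. So $\mathsf{abs}$ gives the second homotopy. ∎

**Lemma 2.6.** *Let $Z_0\to Z_1\to\cdots$ be a sequence of connected spaces. Suppose each map factors through an absorbing map $C_d^3\to Z_{d+1}$ with $C_d$ connected. Then $\operatorname{colim}_d Z_d$ is acyclic.*

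*Proof.* It suffices to treat homology with coefficients in an arbitrary field. We show by induction on $q$ that $Z_d\to Z_{d+q}$ vanishes on $\tilde H_i$ for $i\le q$. The case $q=0$ is connectedness.

Let $q\ge1$, and write $C=C_{d+q-1}$ and $t:C^3\to Z_{d+q}$. Call a map $Z_d\to C$ *good* if it vanishes on $\tilde H_i$ for $i<q$. Constant maps are good, and $\rho x$ is good whenever $x$ is. By induction, the three components of $Z_d\to C^3$ are good.

Choose $c\in C$ and put $a=t(-,c,c)$. By cyclic symmetry, $t(c,-,c)$ and $t(c,c,-)$ are homotopic to $a$. The threefold diagonal of a class $\alpha\in H_q(Z_d)$ is
$$\alpha\otimes1\otimes1+1\otimes\alpha\otimes1+1\otimes1\otimes\alpha$$
plus terms having a factor of degree strictly between $0$ and $q$. Good maps kill those terms. So for good $x,y,z$ we have
$$t(x,y,z)_*=a_*x_*+a_*y_*+a_*z_*\quad\text{on }H_q.$$
Apply this to the second homotopy in (3), with $x$ good and $y$ constant. We obtain $a_*x_*+a_*(\rho x)_*=a_*(\rho x)_*$. Thus $a_*x_*=0$ for every good $x$, and $Z_d\to Z_{d+q}$ vanishes on $H_q$. It vanishes in lower degrees by induction. ∎

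*Proof of Theorem 2.4.* The map $u_d(Y)\to u_{d+1}(Y)$ is the map $\iota$ for $c_d$, evaluated at $Y^\omega$. A product of connected spaces is connected, so Lemmas 2.5 and 2.6 apply. ∎

## 3. The Goodwillie tower

The space $\mathbb{R}\mathrm{P}^n$ is the $(n+1)$-fold fiberwise join of the base point of $\mathbb{R}\mathrm{P}^\infty$ [8]. We use the external version of this join.

**Definition 3.1.** Let $u=(B,N)$ be a container with a base point $\mathsf{pt}:B$. Its **fat wedge** $u^{[n]}$ is the container with base and fibers
$$\sum_{b_0,\dots,b_n:B}(\mathsf{pt}=b_0)*\cdots*(\mathsf{pt}=b_n),\qquad\sum_{j:\omega}N_{b_{\min(j,n)}} .$$

Thus a fiber is $N_{b_0}+\cdots+N_{b_{n-1}}+N_{b_n}\times\omega$. Repeating the last coordinate gives a cartesian map $u^{[n]}\to u^{[n+1]}$. Both the construction and this map are natural in pointed cartesian maps. The type $E_{n,d}$ in (1) is the base of $u_d^{[n]}$.

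**Definition 3.2.** For a container $u=(B,N)$, a prefunctor $F$ and a type $X$, we define a type $Q_uF(X)$ under $F(X)$. It is contravariant in cartesian maps of containers.

*Construction.* With joins associated to the left, put
$$T_u^kF(X):\equiv\prod_{b_1,\dots,b_k:B}F(X*N_{b_1}*\cdots*N_{b_k}).$$
The transition map $T_u^kF(X)\to T_u^{k+1}F(X)$ sends $s$ to
$$\lambda b_0\,b_1\dots b_k.\ F_1(\mathsf{inl}*\mathrm{id}*\cdots*\mathrm{id})\bigl(s(b_1,\dots,b_k)\bigr),$$
where $\mathsf{inl}:X\to X*N_{b_0}$. Let $Q_uF(X)$ be the sequential colimit. Its zeroth term is $F(X)$.

Given a cartesian map $(B,N)\to(B',N')$ over $f$, univalence and path induction let us assume that $N$ is $N'\circ f$. Precomposition with $f$ then commutes with the transition maps by definition, and induces $Q_{u'}F(X)\to Q_uF(X)$. The same induction shows that these maps respect composition. ∎

**Definition 3.3.** The **Goodwillie tower** of a prefunctor $F$ at $X$ consists of the sequential limits
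$$\mathsf P_nF(X):\equiv\lim_d Q_{u_d^{[n]}}F(X).$$
The maps $F(X)\to\mathsf P_nF(X)$ come from the zeroth terms. The maps $\mathsf P_{n+1}F(X)\to\mathsf P_nF(X)$ come from $u_d^{[n]}\to u_d^{[n+1]}$.

Suppose $F$ also has a composition law $F_1(g\circ f)\sim F_1(g)\circ F_1(f)$. Then for each $y:F(\mathbf 1)$, the fiber $F_y(X)$ of $F(X)\to F(\mathbf 1)$ is a prefunctor in $X$. We define the **unreduced tower** to be $\sum_{y:F(\mathbf 1)}\mathsf P_n(F_y)(X)$.

Here $n$, $d$ and $k$ are variables of type $\mathbb N$. The same definitions apply to prefunctors on pointed types, with $X*N$ pointed through $\mathsf{inl}$.

**Example 3.4.** The Goodwillie tower of the identity is the closed term
$$\lambda n\,X.\ \lim_d\ \operatorname*{colim}_k\prod_{b_1,\dots,b_k:E_{n,d}}X*N_{b_1}*\cdots*N_{b_k}.$$
By Theorem 4.1 below, its first stage at a pointed space $X$ is $\Omega^\infty\Sigma^\infty X$. Its $n$-th layer is $\Omega^\infty(\partial_n\wedge X^{\wedge n})_{h\Sigma_n}$, where $\partial_n$ is dual to a suspension of the partition complex [13, 6]. For connected $X$, its limit is the integral completion of Bousfield and Kan [5].

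## 4. Comparison with the classical tower

The formulas of Section 3 make sense for functors between $\infty$-categories, with $\prod_{b:B}$ read as the limit over the space $B$.

**Theorem 4.1.** *Let $\mathcal C$ have countable colimits and a terminal object. Let $\mathcal D$ have countable limits, and sequential colimits that commute with finite limits. For every reduced functor $F:\mathcal C\to\mathcal D$ there is a natural equivalence*
$$P_nF\simeq\lim_d Q_{u_d^{[n]}}F$$
*under $F$.*

The proof takes place in a category of weights. Let $\mathcal K$ be the $\infty$-category of countable complexes, and put $\mathcal H=\operatorname{Fun}(\mathcal K,\mathcal S)$. Write $h_K(Y)=Y^K$, so that $h_\emptyset=1$ is terminal. A container with countable fibers defines the object $\operatorname{colim}_b h_{N_b}$ of $\mathcal H$.

Let $\mathcal N_n\subseteq\mathcal H$ consist of the reduced $n$-excisive functors. These are the local objects for a set of maps between finite colimits of representables. Hence $\mathcal N_n$ is closed under filtered colimits, and there is a reflection $R_n:\mathcal H\to\mathcal N_n$ that preserves compact objects. If $H$ is reduced, then $R_nH=P_nH$. The maps inverted by $R_n$, which we call **$R_n$-equivalences**, are closed under colimits.

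Call $H\in\mathcal H$ **tame** if $H(Y)\to H(1)$ has simply connected fibers for all sufficiently connected $Y$. Maps with simply connected fibers are closed under colimits. So any colimit of functors $h_K$, with the $K$ of bounded dimension, is tame.

The next lemma lets us use homology in place of homotopy.

**Lemma 4.2.** *Let $f:H\to H'$ be a map of tame functors. Suppose that, for all sufficiently large $c$ and all $c$-connected $Y$, the relative integral homology of $f_Y$ vanishes in degrees $\le(n+1)c$. Then $f$ is an $R_n$-equivalence.*

*Proof.* Define $H^{\mathrm{red}}(Y)$ to be the pushout of
$$H(Y)\longleftarrow H(1)\times Y\longrightarrow Y,\tag{4}$$
where the left map applies $H$ to the points $1\to Y$. This functor is reduced. For reduced $G$ and any space $A$, the space $\operatorname{Map}(A\times h_1,G)=G(1)^A$ is contractible. Hence $H\to H^{\mathrm{red}}$ is an $R_n$-equivalence, and it suffices to show that $P_n$ inverts $f^{\mathrm{red}}$.

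Let $Y$ be $c$-connected with $c$ large. Both $H(1)\times Y$ and $H(Y)$ have simply connected fibers over $H(1)$. So the left map of (4) is an equivalence on fundamental groupoids. By van Kampen's theorem, $H^{\mathrm{red}}(Y)$ is simply connected, and likewise for $H'$.

The hypothesis applies to $Y=1$ for every large $c$, so $f_1$ is a homology equivalence. Therefore $f^{\mathrm{red}}_Y$ and $f_Y$ have the same relative homology. By the Hurewicz theorem, the fibers of $f^{\mathrm{red}}_Y$ are $((n+1)c-1)$-connected.

Now let $Y$ be arbitrary. The map $T_n^kf^{\mathrm{red}}$ at $Y$ is a limit, over a poset of dimension $nk$, of values of $f^{\mathrm{red}}$ at the $(k-2)$-connected spaces $Y*U_1*\cdots*U_k$. For large $k$, its fibers therefore have connectivity at least
$$(n+1)(k-2)-1-nk=k-2n-3 .$$
This tends to infinity, so $P_nf^{\mathrm{red}}$ is an equivalence. ∎

**Lemma 4.3.** *The map $\operatorname{colim}_d u_d^{[n]}\to1$ is an $R_n$-equivalence.*

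*Proof.* Both sides are tame. Let $Y$ be $c$-connected with $c\ge0$. Put $Y_j=Y$ for $j<n$, and $Y_n=Y^\omega$.

The fibers of a pushout-product are the joins of the fibers. So $u_d^{[n]}(Y)$ is the domain of the pushout-product of the $n+1$ inclusions $Y_j^{N_{\mathsf{pt}}}\to u_d(Y_j)$ of the fibers over the base point. These fibers do not change with $d$. Thus $\operatorname{colim}_d u_d^{[n]}(Y)$ is the domain of the pushout-product of the maps
$$Y_j^{N_{\mathsf{pt}}}\to u_\infty(Y_j).$$

Each of these maps has $c$-connected domain and, by Theorem 2.4, acyclic codomain. Its cofiber therefore has no reduced homology below degree $c+2$. The cofiber of the pushout-product is the smash product of these cofibers, and has no reduced homology below degree $(n+1)(c+2)$. The codomain of the pushout-product is acyclic. So its domain has no reduced homology below degree $(n+1)(c+2)-1$, and Lemma 4.2 applies. ∎

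*Proof of Theorem 4.1.* For a finite colimit of representables $W\in\mathcal H$, define $T_WF(X)$ as the weighted limit characterized by
$$\operatorname{Map}\bigl(D,T_WF(X)\bigr)\simeq\operatorname{Map}_{\mathcal H}\bigl(W,\operatorname{Map}(D,F(X*-))\bigr).\tag{5}$$
The terminal weight gives the identity, so the map $W\to1$ gives $\theta:F\to T_WF$. Goodwillie's $T_n$ has the weight $J=\operatorname{colim}_Uh_U$, where $J(Y)$ is the $(n+1)$-fold join of $Y$.

Put $W_d=u_d^{[n]}$. Its base is a finite complex, so it is a finite colimit of representables. The functor $Q_dF:=Q_{W_d}F$ is the colimit of the iterates $G_k=T_{W_d}^kF$ along the maps $\theta:G_k\to T_{W_d}G_k$.

*Step 1: $Q_dF$ is $n$-excisive.* Fix an element of $N_{\mathsf{pt}}$. A path $\mathsf{pt}=b_j$ transports it to an element of $N_{b_j}$, which is the $j$-th summand of the fiber of $W_d$. Evaluating functions at these elements, and taking the join over $j$, gives a map $W_d\to J$.

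Hence each $G_k\to G_{k+1}$ factors through $G_k\to T_nG_k$. By Lemma 1.1(2), $Q_dF$ takes a strongly cocartesian $(n+1)$-cube to a sequential colimit of cartesian cubes, which is cartesian.

*Step 2: $Q_dF\to Q_dP_nF$ is an equivalence.* The functor $-*N$ preserves the terminal object and wide pushouts. So $(X*U)*N\simeq(X*N)*U$ naturally in $X$ and in the finite set $U$, and precomposition with $-*N$ commutes with $P_n$.

The operation $Q_d$ is built from such precompositions by finite limits and a sequential colimit. By Lemma 1.1(1), it preserves $P_n$-equivalences. Thus $Q_dF\to Q_dP_nF$ is a $P_n$-equivalence between $n$-excisive functors, hence an equivalence.

*Step 3: if $F$ is reduced and $n$-excisive, then $F\simeq\lim_dQ_dF$.* Let $\mathcal E$ be the $\infty$-category of such functors. Each $T_W$ preserves $\mathcal E$. The functor $X*-$ preserves pushouts, and $X*1\simeq1$. So for $F\in\mathcal E$ the functor $\operatorname{Map}(D,F(X*-))$ lies in $\mathcal N_n$.

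By (5) and the Yoneda lemma, the endofunctor $T_W$ of $\mathcal E$ therefore depends functorially on the object $R_nW$ of $\mathcal N_n$. Since $1$ is terminal in $\mathcal N_n$, the same holds for $T_W$ together with $\theta$. It then also holds for the colimit of its iterates, as an object under $F$.

By Lemma 4.3, $\operatorname{colim}_dR_nW_d\simeq1$. The object $1=R_nh_\emptyset$ is compact, so it maps to $R_nW_d$ for all large $d$. For such $d$, the identity of $R_nW_d$ and the composite $R_nW_d\to1\to R_nW_d$ become homotopic in the colimit. Since $R_nW_d$ is compact, they become homotopic at a finite stage. We thus obtain $d_0<d_1<\cdots$ such that every map $R_nW_{d_i}\to R_nW_{d_{i+1}}$ factors through $1$.

Consequently the tower $(Q_{d_i}F)_i$ refines to a tower under $F$,
$$\cdots\to Q_{d_2}F\to F\to Q_{d_1}F\to F\to Q_{d_0}F,$$
in which each copy of $F$ has the identity as its structure map. Its limit is $F$.

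For a general reduced $F$, Steps 2 and 3 give $P_nF\simeq\lim_dQ_dP_nF\simeq\lim_dQ_dF$. ∎

*Proof of Theorem A.* Let $\mathcal X$ be a Grothendieck $\infty$-topos and $\Gamma$ a context. By the flattening lemma [24, §6.12], the bases and total spaces of the containers $u_d^{[n]}$ are built from $\mathbb N$ by finite limits and finite colimits. So their interpretations are the constant sheaves on the corresponding spaces.

For a space $B$ we have $\mathcal X/(\Gamma\times B)\simeq\operatorname{Fun}(B,\mathcal X/\Gamma)$. Under this equivalence the dependent product is the limit over $B$, and an indexed functor acts pointwise. Hence $\mathsf P_nF(X)$ interprets as the right side of Theorem 4.1, where $\mathcal C=\mathcal D$ consists of the small objects of $\mathcal X/\Gamma$. The maps $\mathsf P_{n+1}F\to\mathsf P_nF$ interpret as natural maps under $F$. By the universal property, they are the maps of the Goodwillie tower.

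An arbitrary $F$ is a reduced functor into the slice over $F(1)$, and the family $F_y$ is its underlying prefunctor there. The forgetful functor from the slice preserves colimits and limits of punctured cubes, so it commutes with $P_n$. This identifies the unreduced tower. ∎

**Corollary 4.4.** *For a reduced functor on an $\infty$-topos, being $n$-excisive in every slice is expressed, uniformly in $n$, by the proposition that $F(X)\to\mathsf P_nF(X)$ is an equivalence for all $X:\mathcal U$.*

## 5. Polynomial functors

**Definition 5.1.** A **presentation** $p$ consists of parallel pairs of container maps $V_d\rightrightarrows U_d$ for $d:\mathbb N$, maps $V_d\to V_{d+1}$ and $U_d\to U_{d+1}$, and homotopies filling the two squares at each $d$. All bases and fibers are required to be $1$-types. We put
$$H_p(X):\equiv\operatorname*{colim}_d\operatorname{coeq}\bigl(V_d(X)\rightrightarrows U_d(X)\bigr).$$
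This acts on maps by postcomposition. Let $H_p^{\mathrm{red}}$ be the prefunctor given by the pushout (4), and define
$$\mathsf{El}_n(p):\equiv\mathsf P_n(H_p^{\mathrm{red}}).$$

In spaces, a presentation is a diagram of shape $\mathcal I=(\bullet\rightrightarrows\bullet)\times(\mathbb N,\le)$. It is specified by groupoid-level algebra, so it hides no infinite coherence.

For an $\infty$-topos $\mathcal X$, let $H\mapsto H_{\mathcal X}$ be the colimit-preserving assignment that sends $h_K$ to the functor $X\mapsto X^K$ on $\mathcal X$. A finitary functor $W:\mathcal S\to\mathcal S$ is a colimit of functors $h_K$ with $K$ finite, and $W_{\mathcal S}=W$. The following statement therefore contains Theorem B(1).

**Theorem 5.2.** *Let $W:\mathcal S\to\mathcal S$ be reduced and finitary, and suppose it takes finite complexes to countable complexes. There is a presentation $p$ in spaces such that, for every $n$ and every Grothendieck $\infty$-topos $\mathcal X$, the term $\mathsf{El}_n$ at the constant presentation $p$ interprets as $P_n(W_{\mathcal X})$.*

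We first approximate the non-cartesian map $h_1\to h_\emptyset$ by cartesian maps. This is useful because a colimit of containers along cartesian maps is again a container, whose base is the colimit of the bases.

**Lemma 5.3.** *There are sequences of containers $(v_d)$ and $(w_d)$ with countable sets as fibers, compatible cartesian maps $v_d\to w_d$, and compatible maps $v_d\to h_1$, with the following property. For every connected space $Y$, the colimit $w_\infty(Y)$ is acyclic, and $v_\infty(Y)\to Y$ has acyclic fibers.*

*Proof.* The transition maps will not be cartesian. We arrange that all bases are connected, and that $v_d$ has the form $(A,1+M)$, with $e:v_d\to h_1$ the evaluation at the marked point. Start with $v_0=w_0=(1,1)$.

Suppose $i:v_d\to w_d$ is given. Let $j:w_d\to w_d\cdot\omega\to w_d^+$ be the map given by the projections of fibers, followed by $\iota$. Put $v_{d+1}=h_1\times w_d^+$, with transition map $(e,ji)$.

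Over $a\in A$ write $L=1+M_a$. On fibers, the maps $ji$ and $(e,ji)$ are
$$L\times\omega\to L\qquad\text{and}\qquad1+L\times\omega\to L,$$
where the extra point goes to the marked point. A fixed bijection $1+\omega\simeq\omega$ identifies these two maps over $L$. Hence both factor as $v_d\to v_d\cdot\omega$ followed by a cartesian map. Let $w_{d+1}$ be the pushout of the resulting cartesian maps
$$w_d^+\leftarrow v_d\cdot\omega\to v_{d+1}.$$
It receives $w_d$ through $j$, and $v_{d+1}$ by a cartesian map, compatibly on $v_d$.

By Lemma 2.5, $j$ factors at $Y$ through an absorbing map. So does $w_d(Y)\to w_{d+1}(Y)$. So also does the map from the fiber of $v_d(Y)$ over $y\in Y$ to the corresponding fiber $w_d^+(Y)$ of $v_{d+1}(Y)$. Lemma 2.6 applies to both sequences. ∎

Let $\mathcal P$ be the poset of simplices of a simplicial complex with vertices among $1,2,\dots$. Let $S\mapsto K_S$ be a functor from $\mathcal P$ to finite complexes.

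**Lemma 5.4.** *There are diagrams of containers $D_S$ of shape $\mathcal I$, for $S\in\mathcal P\cup\{\emptyset\}$, which depend contravariantly on $S$ through cartesian maps. For $S\in\mathcal P$ there are maps*
$$\operatorname*{colim}_{\mathcal I}D_S\to h_{K_S},$$
*natural in $S$, which are $R_n$-equivalences for all $n$.*

*Proof.* For countable sets $N_1,\dots,N_m$, put $N_i=\emptyset$ for $i>m$ and define
$$K(N_1,\dots,N_m)=\int^{S\in\mathcal P}\Bigl(\prod_{i\in S}N_i\Bigr)\times K_S .$$
For fixed $m$ these are countable complexes of bounded dimension. Let $\Psi_m$ be the functor of $m$ variables, each a space-valued functor on countable sets, that preserves colimits in each variable and satisfies
$$\Psi_m(h_{N_1},\dots,h_{N_m})=h_{K(N_1,\dots,N_m)}.$$
It takes containers with sets as fibers to containers, and cartesian maps to cartesian maps. Also $\Psi_{m+1}(\dots,h_\emptyset)=\Psi_m(\dots)$.

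For $m\ge\max S$, with $\max\emptyset=0$, let $\Phi_S^{m,d}$ be the value of $\Psi_m$ with $v_d$ in the places $i\in S$ and $w_d$ in the others. The maps $v_d\to w_d$ make this contravariant in $S$, through cartesian maps. For $S\in\mathcal P$, the maps $v_d\to h_1$ and $w_d\to h_\emptyset$ give a natural map $\Phi^{m,d}_S\to h_{K_S}$. Indeed, putting $N_i=1$ for $i\in S$ and $N_i=\emptyset$ otherwise yields $K_S$.

We claim that $\Phi_S^{m,\infty}\to h_{K_S}$ is an $R_n$-equivalence. We change one variable at a time. Since $\Psi_m$ preserves colimits in each variable, we may assume that the other variables are representable.

Let $K_0$ and $K_1$ be the values of $K$ when the remaining variable is $\emptyset$ and $1$. Its value at a set $N$ is the wide pushout of $N$ copies of $K_1$ under $K_0$. For sufficiently connected $Y$, each fiber $Z$ of $Y^{K_1}\to Y^{K_0}$ is connected. On fibers over $Y^{K_0}$, the two maps to be considered are
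$$w_\infty(Z)\to1\qquad\text{and}\qquad v_\infty(Z)\to Z.$$
They have acyclic fibers by Lemma 5.3. All functors involved are tame, so Lemma 4.2 proves the claim.

Finally, the map $w_d\to h_\emptyset$ in the last variable gives $\Phi_S^{m+1,d}\to\Phi_S^{m,d}$. Let $D_S$ at stage $d$ be
$$\coprod_{m\ge\max S}\Phi_S^{m+1,d}\ \rightrightarrows\ \coprod_{m\ge\max S}\Phi_S^{m,d},$$
where one arrow consists of these maps and the other is the inclusion of summands. This depends on $S$ through cartesian maps, and it maps naturally to $h_{K_S}$. Its coequalizer is the colimit of the tower $(\Phi_S^{m,d})_m$, which is the last term $\Phi_S^{\max S,d}$. The claim completes the proof. ∎

We also use that every countable $\infty$-category $\mathcal J$ is a localization of such a poset $\mathcal P$. Without the countability requirement this follows from [18, §6.3.7], after one more barycentric subdivision. A countable subcomplex suffices, because $\mathcal J$ is countable and localization commutes with filtered colimits. Restriction along a localization is fully faithful and does not change colimits.

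*Proof of Theorem 5.2.* Let $\mathcal J$ be the $\infty$-category of pairs $(K,x)$ with $K$ finite and $x\in W(K)$. It is countable. Choose a localization $\mathcal P\to\mathcal J$, so that $W\simeq\operatorname{colim}_{S\in\mathcal P^{\mathrm{op}}}h_{K_S}$.

By Lemma 5.4, $D=\operatorname{colim}_{S\in\mathcal P^{\mathrm{op}}}D_S$ is a diagram of containers, and $\operatorname{colim}_{\mathcal I}D\to W$ is an $R_n$-equivalence for every $n$. It remains to make the fibers and bases $1$-types.

For the fibers, choose a strict model of the functor $K(N_1,N_2,\dots)$ in countable simplicial sets, and replace it by $\mathsf TK(N_1,N_2,\dots)$ in the construction of $D$. The map $h_K\to h_{\mathsf TK}$ is an equivalence on simply connected spaces, since $\mathsf TK\to K$ is acyclic. It is therefore an $R_n$-equivalence.

For the bases, choose a strict model of the diagram of bases, and pull each container back along $\mathsf TB\to B$. The resulting maps of containers have acyclic fibers at every $Y$. Each container is a sum, over $m$, of tame ones. So these maps are $R_n$-equivalences by Lemma 4.2.

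We obtain a presentation $p$ with $R_nH_p\simeq R_nW$ for every $n$. Equivalently, $P_nH_p^{\mathrm{red}}\simeq P_nW$ in $\mathcal H$.

To pass to $\mathcal X$, let $G:\mathcal X\to\mathcal X$ be $n$-excisive. Natural maps $H_{\mathcal X}\to G$ correspond to maps from $H$ to the functor
$$K\mapsto\operatorname{Nat}\bigl((-)^K,G\bigr)\simeq\operatorname{Nat}\bigl(\mathrm{id},G(K\times-)\bigr),$$
whose values may be taken in a larger universe. This functor is $n$-excisive, since products in $\mathcal X$ preserve pushouts in each variable. Hence $H\mapsto H_{\mathcal X}$ preserves $P_n$-equivalences, and $P_n\bigl((H_p^{\mathrm{red}})_{\mathcal X}\bigr)\simeq P_n(W_{\mathcal X})$. By Theorem A, the left side interprets $\mathsf{El}_n(p)$. ∎

*Proof of Theorem B(2).* Choose $\mathcal P$ so that $S\mapsto K_S$ is a localization onto the $\infty$-category of finite complexes. Let $\mathcal B_S\to\mathcal I$ be the left fibration classified by the bases of $D_S$. The fibers of the containers of $D_\emptyset$ define a functor $N:\mathcal B_\emptyset^{\mathrm{op}}\to\mathcal S$. Since $D_S\to D_\emptyset$ is cartesian, the fibers of $D_S$ are obtained by restricting $N$.

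For a reduced polynomial functor $F$, Lemma 5.4 gives
$$F(K_S)\simeq\operatorname{Map}\bigl(\operatorname*{colim}_{\mathcal I}D_S,F\bigr)\simeq\lim_{\mathcal B_S^{\mathrm{op}}}F\circ N,$$
naturally in $S$. Thus $F\circ N$ determines $F$ on $\mathcal P$, hence on finite complexes, and hence everywhere if $F$ is finitary.

The category $\mathcal I$ is a product of two free categories, so it is presented by a $2$-dimensional semi-simplicial set. Accordingly, $\mathcal B_\emptyset$ is presented by a $2$-dimensional semi-simplicial space: its simplices over a simplex $\sigma$ form the fiber of $\mathcal B_\emptyset$ over the first vertex of $\sigma$. It follows that $F\circ N$ depends only on the $2$-skeleton of $F$. ∎

## 6. The cubical construction needs coherence

*Proof of Theorem C.* For a set $Y$, let $D(Y)$ be the simplicial $k$-skeleton of the nerve of the poset of nonempty subsets of $Y$. This is functorial by direct image. Let $\varepsilon:\mathbb Z[D(Y)]\to\mathbb Z$ be the augmentation of the free simplicial abelian group. For nonempty $Y$ put
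$$F(Y)=\varepsilon^{-1}(1),\qquad G(Y)=\varepsilon^{-1}(0),$$
and put $F(\emptyset)=G(\emptyset)=\emptyset$. Precomposing with $\pi_0$ gives reduced functors on spaces.

We first compare the $k$-skeleta. Let $\sigma=(Y_0\to\cdots\to Y_j)$ be a chain of sets with $j\le k$. Let $\Delta_\sigma(i)$ be the simplex spanned by those $l\le i$ with $Y_l\ne\emptyset$. Sending $l$ to the image of $Y_l$ defines $\delta:\Delta_\sigma(i)\to D(Y_i)$. We obtain weak equivalences
$$G(Y_i)\longleftarrow\Delta_\sigma(i)\times G(Y_i)\longrightarrow F(Y_i),$$
where the right map is $(s,g)\mapsto\delta(s)+g$. These are strictly natural in $i$, in isomorphisms of chains, and in inclusions of subchains. So they identify the restrictions of $F$ and $G$ to chains of length at most $k$, coherently in the face maps. This is an equivalence of $k$-skeleta.

The elements $0\in G(U)$ give a point of $T_nG(\emptyset)=\lim_UG(U)$. Suppose $T_nF(\emptyset)$ also has a point. The diagram of simplices $U\mapsto\Delta^U$ is projectively cofibrant and objectwise contractible, and each $F(U)$ is a Kan complex. So the point is represented by natural maps $\Delta^U\to F(U)$. Extending linearly and composing with $\max:D(U)\to\Delta^U$ gives natural maps of normalized chain complexes
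$$C_*(\Delta^U)\to C_*(D(U))\to C_*(\Delta^U)$$
that preserve the augmentation.

The composite sends the top generator for each $U$ to a multiple of itself. By induction on $|U|$, naturality and compatibility with the boundary force that multiple to be $1$. But $C_{k+1}(D(U))=0$. For $n>k$ we may take $|U|=k+2$, which gives a contradiction. ∎

## 7. Conclusion

We have defined the Goodwillie tower of a functor from its action on objects and maps, using joins, dependent products, and sequential limits and colimits. Univalence is what allows the bundles to be built over their higher inductive bases. Their monodromy, on which every type constructor acts coherently, takes the place of the cubes in the classical construction. The discrepancy between the two is acyclic, and reduced polynomial functors do not detect it.

The definitions are internal, but the comparison theorems are semantic. We have not proved the universal property of $\mathsf P_n$ inside type theory, where even its statement involves coherent natural transformations. We claim nothing about prefunctors that do not underlie a functor, and the results have not been formalized. It would be useful to have internal proofs of consequences that can be stated internally, such as the connectivity estimates for the tower of the identity.

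Finally, Theorem 5.2 defines all the polynomial approximations of a reduced finitary functor with countable values. We do not know whether every such functor is itself definable by a term that is correct in all $\infty$-toposes.
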